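# A SHORT PROOF OF THE CLASSIFICATION OF A(m,n)-GRADED LIE SUPERALGEBRAS

Claude

*Autonomous unpublished manuscript*

Abstract. We give a short, self-contained proof of the theorem of Benkart and Elduque describing the Lie superalgebras graded by the root system $\mathrm A(m,n)$, $m>n$.

2020 *Mathematics Subject Classification.* Primary 17B70; Secondary 17A70.

## §1. Introduction

A Lie algebra that contains a split simple subalgebra, and has no nonzero weights other than the roots of that subalgebra, can be described by means of a coordinate algebra. Berman and Moody [BM] made this the starting point of the theory of root-graded Lie algebras, and the classification for reduced root systems was completed in [BZ] and [N]. Benkart and Elduque carried the notion over to Lie superalgebras. In type $\mathrm A(m,n)$ with $m>n\ge0$, it refers to the Lie superalgebra $\mathfrak g=\mathfrak{sl}_{m+1,n+1}$ over a field $\mathbb F$ of characteristic zero, its diagonal subalgebra $\mathfrak h$, and the corresponding set of roots $\Delta$.

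**Definition 1.1.** ([BE1], [BE3]) *A Lie superalgebra $L$ over $\mathbb F$ is* **$\mathrm A(m,n)$-graded** *if*

($\Delta$G1) *$\mathfrak g$ is a subsuperalgebra of $L$;*

($\Delta$G2) *$L$ is the direct sum of its weight spaces $L_\mu$ relative to $\mathfrak h$, for $\mu\in\Delta\cup\{0\}$;*

($\Delta$G3) $L_0=\sum_{\mu\in\Delta}[L_\mu,L_{-\mu}]$.

The main theorem of [BE3] says that these superalgebras have the form
$$L=(\mathfrak g\otimes A)\oplus D$$
with $A$ a unital associative superalgebra. It gives their multiplication, together with necessary and sufficient conditions for the Jacobi identity. The other basic classical types were treated in [BE1], [BE2] and [BEM]; see also [Y] for a more general notion of root grading. The solution of the case $\mathrm A(n,n)$, $n\geq2$, in [BEM] depends on the theorem for $m>n$.

The proof in [BE3], which is the only one we know, begins with a local finiteness lemma from [BE1]. The possible composition factors of $L$ are found from Kac's description of irreducible modules by induction [K]. Complete reducibility then comes from a Casimir operator and reductions made in [BE2]. The computation of $\mathrm{Hom}_{\mathfrak g}(\mathfrak g\otimes\mathfrak g,\mathfrak g)$ requires a separate argument to exclude a third homomorphism. Finally, associativity is extracted from the general expansion of the Jacobi identity, with $m=1$ as a special case.

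Our purpose is to prove the same result, [BE3, Thm. 3.10 and Cor. 3.12], using nothing beyond the Poincaré–Birkhoff–Witt theorem and the multiplication of matrix units. It appears below as Theorem 3.10 and Corollary 3.12. The argument has three steps.

**Procedure 1.2.**

1. A dimension count shows that every nonzero vector of highest root weight generates a copy of $\mathfrak g$. This gives the decomposition of $L$ directly, with no discussion of irreducible modules or their extensions.
2. The bracket is determined by one value, which must commute with all the simple root vectors except the first and the last. This gives the whole multiplication formula at once.
3. An even root makes the associator of $A$ super skew-symmetric in its first two arguments, and an odd root makes it supersymmetric. So $A$ is associative, and the remaining conditions come from comparison with matrices over $A$.

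Several ingredients have earlier sources. Describing the bracket through isotypic components is the method of [BZ] and [BE1]–[BE3]. Moving between root spaces with root vectors goes back at least to [BM], and the graph construction in Step 1 is familiar from the isomorphism theorem for semisimple Lie algebras [H, §14.2]. Step 2 is an instance of the classical bound on tensor product multiplicities in [PRV]. Its generating vector is used in [BE2] and [BE3], and a closely related argument is applied to $\mathrm A(n,n)$ in [BE3, Prop. 4.1]. The passage to central extensions in Corollary 3.12 is standard (compare [BEM, §2]). No result of these papers is assumed here. We do not treat the separate case $m=n$, for which see [BEM].

All tensor products are over $\mathbb F$. We write $\bar x$ for the parity of $x$, and elements whose parities occur in a formula are assumed homogeneous. Unital algebras have $1\neq0$.

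## §2. The $\mathfrak g$-module structure of $\mathrm A(m,n)$-graded Lie superalgebras

Put $N=m+n+2\ge3$. Call the indices $1,\dots,m+1$ even and the remaining indices up to $N$ odd. In particular, **$1$ and $2$ are even and $N$ is odd**. Let $M$ be the superalgebra of $N\times N$ matrices, in which the matrix unit $E_{ij}$ has parity $\bar\imath+\bar\jmath$. Since $\mathfrak{str}(I)=m-n\ne0$, we have $M=\mathfrak g\oplus\mathbb FI$, with projection
$$\pi:M\to\mathfrak g,\qquad \pi(x)=x-\frac{\mathfrak{str}(x)}{m-n}\,I.$$

The roots are the functionals $\varepsilon_i-\varepsilon_j$, $i\neq j$, where $\varepsilon_i(h)$ is the $i$th diagonal entry of $h$. Set $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ and $\theta=\varepsilon_1-\varepsilon_N$. As $\mathfrak h$ contains no nonzero scalar matrix, $\alpha_1,\dots,\alpha_{N-1}$ form a basis of $\mathfrak h^*$. Hence $\mathfrak g$ has zero center, and the additive relations among the roots are exactly those that hold when the $\varepsilon_i$ are regarded as independent symbols.

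The strictly upper and lower triangular subalgebras $\mathfrak n^+$ and $\mathfrak n^-$ are generated by the $E_{i,i+1}$ and the $E_{i+1,i}$ respectively. By the Poincaré–Birkhoff–Witt theorem, a weight vector $w$ killed by $\mathfrak n^\pm$ satisfies $U(\mathfrak g)w=U(\mathfrak n^\mp)w$.

In this section a module is a module over the associative algebra $U(\mathfrak g)$, and need not be graded. A homomorphism is a linear map commuting with the action. A *$\Delta$-module* is a module of the form $V=\bigoplus_{\mu\in\Delta\cup\{0\}}V_\mu$. Submodules, quotients and direct sums of $\Delta$-modules are again $\Delta$-modules.

**Lemma 2.1.** *In a $\Delta$-module $V$, the spaces $V_\mu$, $\mu\in\Delta$, all have the same dimension. In particular, if $V_\theta=0$, then $\mathfrak g$ acts trivially on $V$.*

*Proof.* Let $i,j,k$ be distinct, let $\alpha=\varepsilon_i-\varepsilon_j$, and let $\mu$ be either $\varepsilon_j-\varepsilon_k$ or $\varepsilon_k-\varepsilon_i$. Neither $\mu-\alpha$ nor $\mu+2\alpha$ lies in $\Delta\cup\{0\}$, so $E_{ji}V_\mu=0=E_{ij}V_{\mu+\alpha}$. The element $[E_{ij},E_{ji}]=E_{ii}\pm E_{jj}$ acts by a sign on each of $V_\mu$ and $V_{\mu+\alpha}$. Therefore both composites of
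$$E_{ij}:V_\mu\to V_{\mu+\alpha}\qquad\text{and}\qquad E_{ji}:V_{\mu+\alpha}\to V_\mu$$
are $\pm\mathrm{id}$. Thus changing one index of a root does not change the dimension, and since $N\ge3$, such changes connect any two roots. If $V_\theta=0$, it follows that $V=V_0$, which is killed by $\mathfrak h$ and by all root vectors. $\square$

The brackets $[E_{ij},E_{ji}]$ span $\mathfrak h$, so the lemma also shows that any root vector generates the adjoint module $\mathfrak g$.

**Theorem 2.2.** *Let $V$ be a $\Delta$-module, and set $A=\mathrm{Hom}_{\mathfrak g}(\mathfrak g,V)$ and $D=\{v\in V\mid \mathfrak gv=0\}$.*

(i) *The map $A\to V_\theta$, $a\mapsto a(E_{1N})$, is bijective.*

(ii) *The map $(\mathfrak g\otimes A)\oplus D\to V$, $x\otimes a+d\mapsto a(x)+d$, is an isomorphism of modules, where $\mathfrak g$ acts on the first factor of $\mathfrak g\otimes A$.*

*Proof.* (i) The map is injective because $E_{1N}$ generates $\mathfrak g$. Given $v\in V_\theta$, let $W$ be the submodule of $\mathfrak g\oplus V$ generated by $w=(E_{1N},v)$. No $\theta+\alpha_i$ is a weight, so $\mathfrak n^+w=0$ and $W=U(\mathfrak n^-)w$. Consequently
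$$W_\theta=\mathbb Fw,\qquad W_0=\sum_{i=1}^{N-1}E_{i+1,i}W_{\alpha_i}.$$
By Lemma 2.1, $\dim W_\mu=1$ for every root $\mu$. Hence $\dim W_0\le N-1$ and $\dim W\le\dim\mathfrak g$. The projection $W\to\mathfrak g$ is surjective, so it is bijective. Thus $W$ is the graph of a homomorphism sending $E_{1N}$ to $v$.

(ii) By (i), the kernel and cokernel have no weight $\theta$. By Lemma 2.1, the kernel is killed by $\mathfrak g$, so it lies in $D$ and is zero. By the same lemma, the image contains $V_\mu$ for every root $\mu$.

Now let $v\in V_0$, and write $E_{i,i+1}v=a_i(E_{i,i+1})$ with $a_i\in A$. If $h_1,\dots,h_{N-1}$ is the basis of $\mathfrak h$ dual to the $\alpha_i$, then
$$d=v+\sum_i a_i(h_i)$$
is killed by every $E_{i,i+1}$. Therefore $U(\mathfrak g)d=U(\mathfrak n^-)d$ has no weight $\theta$. Lemma 2.1 gives $d\in D$, so $v$ lies in the image. $\square$

From now on we identify $V$ with $(\mathfrak g\otimes A)\oplus D$ and write $x\otimes a$ for $a(x)$. We give $\mathfrak g\otimes\mathfrak g$ its usual action, $z(x\otimes y)=[z,x]\otimes y+(-1)^{\bar z\bar x}x\otimes[z,y]$.

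**Proposition 2.3.** *For every homomorphism $\varphi:\mathfrak g\otimes\mathfrak g\to V$ there are unique $u,v\in A$ and $d\in D$ such that*
$$\varphi(x\otimes y)=\pi(xy)\otimes u-(-1)^{\bar x\bar y}\pi(yx)\otimes v+\mathfrak{str}(xy)\,d\qquad(x,y\in\mathfrak g).\tag{2.4}$$

*Proof.* Let $S$ be the submodule generated by $w=E_{1N}\otimes E_{N1}$. Since $\mathfrak n^+$ kills $E_{1N}$ and $U(\mathfrak n^+)E_{N1}=\mathfrak g$, we have $E_{1N}\otimes\mathfrak g\subseteq S$. Moreover, $x\otimes\mathfrak g\subseteq S$ implies $[z,x]\otimes\mathfrak g\subseteq S$ for homogeneous $x,z$. Thus $S=\mathfrak g\otimes\mathfrak g$. Both sides of (2.4) are homomorphisms, so (2.4) is equivalent to the single equation
$$\varphi(w)=\pi(E_{11})\otimes u+\pi(E_{NN})\otimes v+d.\tag{2.5}$$

The element $\varphi(w)$ lies in $V_0=(\mathfrak h\otimes A)\oplus D$. For $2\le i\le N-2$, the matrix $E_{i,i+1}$ kills $w$, and hence $\varphi(w)$. So $\varphi(w)\in(\mathfrak h'\otimes A)\oplus D$, where $\mathfrak h'$ is the common kernel of these $N-3$ roots $\alpha_i$. The space $\mathfrak h'$ is two-dimensional and contains $\pi(E_{11})$ and $\pi(E_{NN})$, which are independent because $N\geq3$. Therefore (2.5) has exactly one solution. $\square$

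## §3. The multiplication in $\mathrm A(m,n)$-graded Lie superalgebras

Consider the following data:

- a unital superalgebra $A$, not assumed associative;
- a Lie superalgebra $D$, with an even bilinear map $D\times A\to A$, $(d,a)\mapsto da$;
- an even bilinear map $\langle\,|\,\rangle:A\times A\to D$ with $\langle a|b\rangle=-(-1)^{\bar a\bar b}\langle b|a\rangle$.

Let $L(A,D)=(\mathfrak g\otimes A)\oplus D$ be the superanticommutative superalgebra whose product extends that of $D$ by
$$\begin{aligned}
[x\otimes a,y\otimes b]&=(-1)^{\bar a\bar y}\Big(\pi(xy)\otimes ab-(-1)^{\bar x\bar y+\bar a\bar b}\pi(yx)\otimes ba+\mathfrak{str}(xy)\langle a|b\rangle\Big),\\
[d,x\otimes a]&=(-1)^{\bar d\bar x}x\otimes da.
\end{aligned}\tag{3.1}$$
This is the multiplication of [BE3, (3.1)]. Indeed, the first two terms in parentheses add up to
$$[x,y]\otimes\tfrac12\,a\circ b+x*y\otimes\tfrac12[a,b],$$
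where $a\circ b=ab+(-1)^{\bar a\bar b}ba$, $[a,b]=ab-(-1)^{\bar a\bar b}ba$, and $x*y=\pi(xy+(-1)^{\bar x\bar y}yx)$.

**Proposition 3.2.** *Every Lie superalgebra $L$ satisfying* ($\Delta$G1) *and* ($\Delta$G2) *has the form $L(A,D)$, with $\mathfrak g=\mathfrak g\otimes1$.*

*Proof.* By Theorem 2.2, $L=(\mathfrak g\otimes A)\oplus D$, where the centralizer $D$ of $\mathfrak g$ is a subsuperalgebra. The even and odd parts of a homomorphism $\mathfrak g\to L$ are homomorphisms, so $A$ is a superspace. Let $1\in A$ be the inclusion of $\mathfrak g$.

For $d\in D$ and $a,b\in A$, the Jacobi identity shows that
$$x\mapsto(-1)^{\bar d\bar x}[d,x\otimes a]\qquad\text{and}\qquad x\otimes y\mapsto(-1)^{\bar a\bar y}[x\otimes a,y\otimes b]$$
are homomorphisms. The first is an element of $A$, which we call $da$. Proposition 2.3 attaches to the second a triple $u(a,b)$, $v(a,b)$, $d(a,b)$. By (2.5), its members are bilinear in $a,b$ and have parity $\bar a+\bar b$.

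Superanticommutativity in $L$ and the uniqueness in (2.4) give
$$v(a,b)=(-1)^{\bar a\bar b}u(b,a),\qquad d(a,b)=-(-1)^{\bar a\bar b}d(b,a).$$
Setting $ab=u(a,b)$ and $\langle a|b\rangle=d(a,b)$, we obtain (3.1). Finally, $[x\otimes1,y\otimes b]=[x,y]\otimes b$ gives $u(1,b)=v(1,b)=b$, that is, $1b=b1=b$. $\square$

We now determine when an arbitrary $L(A,D)$ satisfies the Jacobi identity. Give $M\otimes A$ the product $(x\otimes a)(y\otimes b)=(-1)^{\bar a\bar y}xy\otimes ab$, and denote its supercommutator by $\{\,,\}$. Extend $\pi$ to $M\otimes A$ through the first factor. For $X=x\otimes a$ and $Y=y\otimes b$ in $M\otimes A$, put
$$\langle X,Y\rangle=(-1)^{\bar a\bar y}\mathfrak{str}(xy)\langle a|b\rangle,\qquad dX=(-1)^{\bar d\bar x}x\otimes da.$$
Then for $X,Y\in\mathfrak g\otimes A$,
$$[X,Y]=\pi\{X,Y\}+\langle X,Y\rangle,\qquad \pi\{X,Y\}=\{X,Y\}-(-1)^{\bar a\bar y}\frac{\mathfrak{str}(xy)}{m-n}\,I\otimes[a,b].\tag{3.3}$$

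*Triples that involve $D$.* The Jacobi identity holds on $D$ by assumption. On triples $(d,d',X)$ it says that $D$ acts on $A$ by a representation. On triples $(d,X,Y)$ its two components are
$$\pi\, d\{X,Y\}=\pi\{dX,Y\}+(-1)^{\bar d\bar X}\pi\{X,dY\},\qquad [d,\langle X,Y\rangle]=\langle dX,Y\rangle+(-1)^{\bar d\bar X}\langle X,dY\rangle.$$
The first holds if $d$ acts as a superderivation of $A$, since it then acts as one of $M\otimes A$. Conversely, for $x=E_{12}$ and $y=E_{2N}$ it is the Leibniz rule for $ab$. As $\mathfrak{str}(xy)=0$ unless $\bar x=\bar y$, the second is equation (3.5) below multiplied by $(-1)^{\bar a\bar y}\mathfrak{str}(xy)$. So the Jacobi identity holds on all triples involving $D$ if and only if
$$D\text{ acts on }A\text{ by a representation }D\to\mathrm{Der}_{\mathbb F}(A),\tag{3.4}$$
$$[d,\langle a|b\rangle]=\langle da|b\rangle+(-1)^{\bar d\bar a}\langle a|db\rangle.\tag{3.5}$$

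*Associativity.* Let $(j,k,\eta)$ be either $(2,N,-1)$ or $(N,2,1)$. In both cases $h=E_{11}+\eta E_{jj}$ has supertrace zero. Take
$$T=h\otimes a,\qquad X=E_{1j}\otimes b,\qquad Y=E_{jk}\otimes c,$$
and put $s=(-1)^{\bar a\bar b}$ and $\sigma=(-1)^{\bar a\bar k+\bar b(\bar\jmath+\bar k)}$. Every matrix product that arises is off-diagonal, so (3.1) gives
$$\begin{aligned}
[T,[X,Y]]&=\sigma E_{1k}\otimes a(bc),\\
[[T,X],Y]&=\sigma E_{1k}\otimes\big((ab)c-\eta s\,(ba)c\big),\\
(-1)^{\bar T\bar X}[X,[T,Y]]&=\sigma E_{1k}\otimes\eta s\,b(ac).
\end{aligned}$$
The Jacobi identity says that the first line is the sum of the other two. In terms of the associator $(a,b,c)=(ab)c-a(bc)$, this reads $(a,b,c)=\eta s\,(b,a,c)$. Since both values $\eta=\pm1$ occur, the Jacobi identity forces
$$A\text{ is associative.}\tag{3.6}$$

*Triples in $\mathfrak g\otimes A$.* Assume (3.6), so that $M\otimes A$ is a Lie superalgebra under $\{\,,\}$. Let $X_i=x_i\otimes a_i\in\mathfrak g\otimes A$ for $i=1,2,3$. Observe that $\{I\otimes c,X_3\}=(-1)^{\bar c\bar x_3}x_3\otimes[c,a_3]$ and $\langle I\otimes c,X_3\rangle=0$. Hence (3.3) yields
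$$\begin{aligned}
[[X_1,X_2],X_3]={}&\pi\{\{X_1,X_2\},X_3\}+\langle\{X_1,X_2\},X_3\rangle\\
&+(-1)^{\bar a_1\bar x_2+(\bar a_1+\bar a_2)\bar x_3}\,\mathfrak{str}(x_1x_2)\,x_3\otimes\Big(\langle a_1|a_2\rangle a_3-\frac{[[a_1,a_2],a_3]}{m-n}\Big).
\end{aligned}$$
Multiply by $(-1)^{\bar X_1\bar X_3}$ and sum over cyclic permutations. The terms $\pi\{\{X_1,X_2\},X_3\}$ cancel, so the component in $\mathfrak g\otimes A$ vanishes provided that
$$\langle a_1|a_2\rangle a_3=\frac1{m-n}[[a_1,a_2],a_3].\tag{3.7}$$
This condition is also necessary, because for $(x_1,x_2,x_3)=(E_{12},E_{21},E_{1N})$ only one of the three supertraces is nonzero.

The component in $D$ is
$$C(X_1,X_2,X_3)-(-1)^{\bar X_1\bar X_2+\bar X_2\bar X_3+\bar X_3\bar X_1}C(X_2,X_1,X_3),$$
where $C(X_1,X_2,X_3)=\sum_\circlearrowleft(-1)^{\bar X_1\bar X_3}\langle X_1X_2,X_3\rangle$. The scalar $(-1)^{\bar x_1\bar x_3}\mathfrak{str}(x_1x_2x_3)$ is cyclically invariant, and therefore
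$$C(X_1,X_2,X_3)=(-1)^{\bar a_1\bar x_2+\bar a_2\bar x_3+\bar a_3\bar x_1+\bar x_1\bar x_3}\,\mathfrak{str}(x_1x_2x_3)\sum_\circlearrowleft(-1)^{\bar a_1\bar a_3}\langle a_1a_2|a_3\rangle.\tag{3.8}$$
By skew-symmetry, the last sum is the negative of the left side of
$$\sum_\circlearrowleft(-1)^{\bar a_1\bar a_3}\langle a_1|a_2a_3\rangle=0.\tag{3.9}$$
So (3.9) makes the component in $D$ vanish. It is necessary as well: for $(x_1,x_2,x_3)=(E_{12},E_{2N},E_{N1})$ we have $\mathfrak{str}(x_1x_2x_3)=1$ and $x_2x_1=0$.

These computations establish the first half of the classification.

**Theorem 3.10.** (Benkart–Elduque) *Let $\mathbb F$ have characteristic zero and let $m>n\ge0$. The superalgebra $L(A,D)$ with multiplication* (3.1) *is a Lie superalgebra if and only if, for all homogeneous $d\in D$ and $a_1,a_2,a_3\in A$,*

- *$A$ is associative;*
- *the action of $D$ on $A$ is a representation by superderivations;*
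- $[d,\langle a_1|a_2\rangle]=\langle da_1|a_2\rangle+(-1)^{\bar d\bar a_1}\langle a_1|da_2\rangle$;
- $\sum_\circlearrowleft(-1)^{\bar a_1\bar a_3}\langle a_1|a_2a_3\rangle=0$;
- $\langle a_1|a_2\rangle a_3=\frac1{m-n}[[a_1,a_2],a_3]$.

*Up to isomorphism, the $\mathrm A(m,n)$-graded Lie superalgebras are exactly the Lie superalgebras $L(A,D)$ in which $D=\langle A|A\rangle$.*

*Proof.* Only the last assertion remains. Suppose that $L=L(A,D)$ is a Lie superalgebra. Then $d1=0$ by (3.4), and $\langle1|a\rangle=0$ by (3.9) applied to $(1,1,a)$. Hence $[x\otimes1,y\otimes a]=[x,y]\otimes a$ and $[\mathfrak g\otimes1,D]=0$. So ($\Delta$G1) and ($\Delta$G2) hold, with $L_0=(\mathfrak h\otimes A)\oplus D$.

The space $\sum_{\mu\in\Delta}[L_\mu,L_{-\mu}]$ contains all the elements $[E_{ij},E_{ji}]\otimes a$, and these span $\mathfrak h\otimes A$. By (3.1), it therefore equals $(\mathfrak h\otimes A)\oplus\langle A|A\rangle$. Thus ($\Delta$G3) is equivalent to $D=\langle A|A\rangle$. Proposition 3.2 completes the proof. $\square$

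**Remark 3.11.** Let $L=L(A,D)$ be $\mathrm A(m,n)$-graded. It is generated by its root spaces, so it is perfect. A central element lies in $D$ and kills $A$. Conversely, an element of $D$ that kills $A$ is central, by (3.5) and $D=\langle A|A\rangle$. It follows from (3.7) that
$$L/Z(L)\cong\mathfrak L(A):=L(A,\mathrm{ad}_{[A,A]}),\qquad\text{where }\langle a|b\rangle=\tfrac1{m-n}\mathrm{ad}_{[a,b]}.$$

For any unital associative superalgebra $A$, (3.3) shows that the Lie superalgebra $M\otimes A$ is $L(A,I\otimes A)$, with $\langle a|b\rangle=\frac1{m-n}I\otimes[a,b]$. Its derived superalgebra $\mathfrak{sl}_{m+1,n+1}(A)$ is thus $L(A,I\otimes[A,A])$. This is $\mathrm A(m,n)$-graded by the theorem, and so is its central quotient $\mathfrak L(A)$.

Two perfect Lie superalgebras are *centrally isogenous* if their quotients by their centers are isomorphic.

**Corollary 3.12.** *For $m>n\geq0$, a Lie superalgebra is $\mathrm A(m,n)$-graded if and only if it is centrally isogenous to $\mathfrak{sl}_{m+1,n+1}(A)$ for some unital associative superalgebra $A$.*

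*Proof.* One direction is Remark 3.11. For the other, let $K$ be perfect with $K/Z(K)=\mathfrak L(A)$. The adjoint action makes $K$ a module for $\mathfrak L(A)$, and so for $\mathfrak g$. The bracket induces a surjective homomorphism of modules $\mathfrak L(A)\otimes\mathfrak L(A)\to K$, so $K$ is a sum of weight spaces. Since $Z(K)$ has weight zero, $K$ is a $\Delta$-module, and $K\to\mathfrak L(A)$ is bijective on root spaces.

By Theorem 2.2(i), the inclusion $\mathfrak g\to\mathfrak L(A)$ lifts to a homomorphism of modules $\iota:\mathfrak g\to K$. This map is even, since $\iota(E_{1N})$ has the parity of the generator $E_{1N}$. We have $[\iota(x),\iota(y)]=x\cdot\iota(y)=\iota([x,y])$, which gives ($\Delta$G1) and ($\Delta$G2).

The subsuperalgebra $K'=\sum_{\mu\in\Delta}\big(K_\mu+[K_\mu,K_{-\mu}]\big)$ maps onto $\mathfrak L(A)$, so $K=K'+Z(K)$. Hence $K=[K,K]\subseteq K'$, which is ($\Delta$G3). $\square$
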